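\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\pmod #1{\ ({\rm{mod}}\ #1)}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\f{\frac}
\def\bi{\binom}
\def\eq{\equiv}
\def\leg#1#2{\left(\frac{#1}{#2}\right)}
\def\Proof{\noindent{\it Proof}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Short proofs of supercongruences for dual sequences]
{Short proofs of Sun's supercongruences\\ for dual sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} For $n=0,1,2,\ldots$ let
$$d_n(x)=\sum_{j=0}^n\binom nj\binom xj2^j\quad\text{and}\quad
s_n(x)=\sum_{j=0}^n\binom nj\binom xj\binom{x+j}j.$$
We give short, self-contained proofs of Z.-W. Sun's supercongruences for the sums of $(\pm1)^kd_k(x)^2$, $(2k+1)d_k(x)^2$, $s_k(x)^2$ and $(2k+1)s_k(x)^2$ over $0\le k<p$, where $p$ is a prime and $x$ is a $p$-adic integer. The main step is to add the sums at $x$ and at $x-1$. For example, if $f(x)=(2x+1)\sum_{k=0}^{p-1}s_k(x)^2$, then $f(x)+f(x-1)$ telescopes to a product of three multiples of $p$ whenever $p\nmid x$. This and the symmetry $f(-1-x)=-f(x)$ determine $f(x)$ modulo $p^3$. A few more lines determine it modulo $p^4$.
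\end{abstract}

\maketitle

\section{Introduction}

The {\it dual} of a sequence $(c_n)_{n\ge0}$ has $n$-th term $\sum_{j=0}^n\bi nj(-1)^jc_j$. The dual $(\tilde J_2(n))_{n\ge0}$ of the sequence $\bi{-1/2}n^2$ arose in work of K. Kimoto and M. Wakayama \cite{KW} on spectral zeta functions. They predicted that
\begin{equation}\label{KW}\sum_{k=0}^{p-1}\tilde J_2(k)^2\eq\leg{-1}p\pmod{p^3}\end{equation}
for odd primes $p$, with $(\f{\cdot}p)$ the Legendre symbol, and L. Long, R. Osburn and H. Swisher \cite{LOS} found a proof. Z.-W. Sun \cite{Su17} then considered, for $n\in\N=\{0,1,2,\ldots\}$, the polynomials
$$d_n(x)=\sum_{j=0}^n\bi nj\bi xj2^j$$
and
$$s_n(x)=\sum_{j=0}^n\bi nj\bi xj\bi{x+j}j=\sum_{j=0}^n\bi nj(-1)^j\bi xj\bi{-1-x}j.$$
Here $s_n(-1/2)=\tilde J_2(n)$ and $d_n(0)=s_n(0)=1$. Also,
\begin{equation}\label{sym}d_n(-1-x)=(-1)^nd_n(x)\quad\text{and}\quad s_n(-1-x)=s_n(x).\end{equation}
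The second symmetry is obvious, and the first is proved in Lemma \ref{Lem2.2}.

Let $\Z_p$ be the ring of $p$-adic integers. We always write $x\in\Z_p$ as
$$x=r+pt\qquad\text{with}\ r=\langle x\rangle_p\in\{0,\ldots,p-1\}\ \text{and}\ t\in\Z_p,$$
so that $p+2(x-\langle x\rangle_p)=p(2t+1)$. Our purpose is to give simple proofs of the two main results of \cite{Su17}, namely its Theorems 1.2 and 1.4.

\begin{theorem}\label{Th1.1} For an odd prime $p$ and $x=r+pt\in\Z_p$, we have
\begin{equation}\label{d1}\sum_{k=0}^{p-1}(-1)^kd_k(x)^2\eq(-1)^r\pmod{p^2},\end{equation}
\begin{equation}\label{d2}\sum_{k=0}^{p-1}d_k(x)^2\eq
\begin{cases}(\f{-1}p)\pmod{p^2}&\text{if}\ r=(p-1)/2,\\
(-1)^rp(2t+1)/(2x+1)\pmod{p^2}&\text{if}\ r\ne(p-1)/2,\end{cases}\end{equation}
and
\begin{equation}\label{d3}\sum_{k=0}^{p-1}(2k+1)d_k(x)^2\eq
\begin{cases}-x\pmod{p^2}&\text{if}\ r=0,\\
0\pmod{p^2}&\text{if}\ 0<r<p-1,\\
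x+1\pmod{p^2}&\text{if}\ r=p-1.\end{cases}\end{equation}
\end{theorem}

\begin{theorem}\label{Th1.2} Suppose that $p>3$ is prime and $x=r+pt\in\Z_p$. If $r\ne(p-1)/2$ or $t=0$, then
\begin{equation}\label{s1}\sum_{k=0}^{p-1}s_k(x)^2\eq(-1)^r\f{p(2t+1)}{2x+1}\pmod{p^3}.\end{equation}
With no restriction on $r$ and $t$, we have
\begin{equation}\label{s2}\sum_{k=0}^{p-1}(2k+1)s_k(x)^2\eq0\pmod{p^2}.\end{equation}
\end{theorem}

\begin{remark} By (\ref{sym}), one may replace $d_k(x)^2$ by $(-1)^kd_k(x)d_k(-1-x)$ in Theorem \ref{Th1.1}. Theorem \ref{Th1.2} is stronger than \cite[Theorem 1.4]{Su17}, where (\ref{s1}) has modulus $p^2$ unless $t=0$. The modulus $p^3$ was conjectured in \cite{Su17} and established by C. Wang and S.-J. Wang \cite{WW}.
\end{remark}

The proofs in \cite{Su17} expand the squares into double sums. For $s_n(x)$ they also need Zeilberger's algorithm and three supercongruences from other papers, and the case $x=(p-1)/2$ is referred to \cite{LOS}. V. J. W. Guo \cite{G} approached the weighted sums through new formulas for $d_n(x)^2$ and $s_n(x)^2$.

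The closest work to ours, and the simplest treatment we know, uses the three-term recurrences in $n$. Z.-H. Sun \cite{S17} found closed forms for the sums in Theorem \ref{Th1.1}, and Y.-T. Li and Z.-H. Sun \cite{LS} found one for the sum in (\ref{s2}). Z.-H. Sun \cite{S26} proved (\ref{s1}) for $r\ne(p-1)/2$ by the Christoffel--Darboux formula. The closed forms for the sums in (\ref{d1}) and (\ref{s1}) contain derivatives. For instance, \cite[(3.13)]{S26} reads
$$(2x+1)\sum_{k=0}^{p-1}s_k(x)^2=p^2\big(s_p'(x)s_{p-1}(x)-s_p(x)s_{p-1}'(x)\big).$$
Most of the work then lies in expanding the right-hand side $p$-adically, where harmonic numbers appear and finally cancel.

We avoid these expansions by treating $x$ and $x-1$ together. The resulting identities (\ref{I}), (\ref{II}) and (\ref{IV}) contain no derivatives, and the required power of $p$ is visible in their right-hand sides. The symmetry (\ref{sym}) then reduces each congruence to the trivial value at $x=0$. No earlier supercongruence, hypergeometric transformation or computer algebra is used for Theorems \ref{Th1.1} and \ref{Th1.2}, even when $x=(p-1)/2$.

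The same argument gives one more power of $p$. Put $H_n^{(2)}=\sum_{0<m\le n}1/m^2$.

\begin{theorem}\label{Th1.3} For a prime $p>3$ and any $x=r+pt\in\Z_p$, we have
\begin{equation}\label{s3}\begin{aligned}&(2x+1)\sum_{k=0}^{p-1}s_k(x)^2\\
&\quad\eq(-1)^r\left(p(2t+1)-4p^3(t^2+t+1)H_r^{(2)}\right)\pmod{p^4}.\end{aligned}\end{equation}
If $r=(p-1)/2$, then $\sum_{k=0}^{p-1}s_k(x)^2\eq(\f{-1}p)\pmod{p^3}$; the case $x=-1/2$ is {\rm(\ref{KW})}.
\end{theorem}

Below, $E_n$ and $B_n(x)$ are the Euler numbers and the Bernoulli polynomials.

\begin{corollary}\label{Cor1.1} Every prime $p>3$ satisfies
\begin{align*}
\sum_{k=0}^{p-1}s_k\left(-\f13\right)^2&\eq p-\f{14}3\leg p3p^3B_{p-2}\left(\f13\right)\pmod{p^4},\\
\sum_{k=0}^{p-1}s_k\left(-\f14\right)^2&\eq\leg2pp-26\leg{-2}pp^3E_{p-3}\pmod{p^4},\\
\sum_{k=0}^{p-1}s_k\left(-\f16\right)^2&\eq\leg3pp-\f{155}{12}\leg{-1}pp^3B_{p-2}\left(\f13\right)\pmod{p^4}.
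\end{align*}
\end{corollary}

\begin{remark} These three congruences belong to \cite[Conjecture 6.11]{Su17}. Their companion for $x=-1/2$ modulo $p^4$, which is not covered by our results, was proved by J.-C. Liu \cite{Liu}. We have not seen (\ref{s3}) in the literature.
\end{remark}

Sections 2 and 3 contain the proofs of Theorems \ref{Th1.1} and \ref{Th1.2}, respectively. Section 4, on which they do not depend, deals with Theorem \ref{Th1.3} and Corollary \ref{Cor1.1}.

\section{Proof of Theorem \ref{Th1.1}}

For $x\in\Z_p$, all the $\bi xj$ lie in $\Z_p$, and hence so do all the values $d_k(x)$ and $s_k(x)$. For $k<p$, the polynomials $d_k$ and $s_k$ also have coefficients in $\Z_p$.

\begin{lemma}\label{Lem2.1} Let $p$ be an odd prime, $f\in\Z_p[x]$ and $m\in\{2,3\}$. Assume that $f(y)+f(y-1)\eq0\pmod{p^m}$ for every unit $y$ of $\Z_p$. Let $0\le r<p$ and $t\in\Z_p$.

{\rm (i)} If $f(-1-x)=f(x)$, then $f(r+pt)\eq(-1)^rf(0)\pmod{p^2}$.

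{\rm (ii)} If $f(-1-x)=-f(x)$, then $f(r+pt)\eq(-1)^r(2t+1)f(0)\pmod{p^m}$.
\end{lemma}
\Proof. Put $g(t)=f(pt)$. The coefficient of $t^i$ in $g$ is divisible by $p^i$. As $1+pt,\ldots,r+pt$ are units, we have
$$f(r+pt)\eq(-1)^rg(t)\pmod{p^m}.$$
Taking $r=p-1$ and using the symmetry, we get $g(t)\eq\pm g(-1-t)\pmod{p^m}$, with the plus sign in (i) and the minus sign in (ii).

(i) Modulo $p^2$, the polynomial $g$ is linear and $g(0)\eq g(-1)$. So it is the constant $f(0)$.

(ii) Modulo $p^m$, we can write $g(t)\eq A+B(2t+1)+C(2t+1)^2$ with $A,B,C\in\Z_p$. Then $2g(t)\eq g(t)-g(-1-t)\eq2B(2t+1)$, and $t=0$ gives $B\eq f(0)$. \qed

\begin{remark} Descending from $r+pt$ to $pt$ by a relation between $x$ and $x-1$ is a known device; see, e.g., Z.-H. Sun \cite{S14}. So is cancelling Taylor coefficients by symmetry, as in L. Long \cite{Lo}. Lemma \ref{Lem2.1} combines the two, so that nothing has to be computed at $pt$.
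\end{remark}

With $u_k=d_k$ in this section, and $u_k=s_k$ in the next two, we set
$$a_k=u_k(x)+u_k(x-1)\quad\text{and}\quad b_k=u_k(x)-u_k(x-1).$$
Thus $b_0=0$. An omitted argument is always $x$, and terms of index $-1$ are zero. We have
\begin{equation}\label{key}\begin{aligned}&(2x+1)u_k(x)^2+(2x-1)u_k(x-1)^2\\
&\qquad=a_k\big((k+1)b_k+xa_k\big)-b_k(ka_k-xb_k),\end{aligned}\end{equation}
since both sides equal $x(a_k^2+b_k^2)+a_kb_k$. We shall also use
\begin{equation}\label{op}k\left(\bi kj-\bi{k-1}j\right)=j\bi kj\qquad(j,k\in\N).\end{equation}

\begin{lemma}\label{Lem2.2} For $n\in\N$ we have $d_n(-1-x)=(-1)^nd_n(x)$ and
\begin{gather}
\label{I}\sum_{k=0}^{n-1}(-1)^k\big(d_k(x)^2+d_k(x-1)^2\big)=(-1)^{n-1}\f{b_n^2}2,\\
\label{II}\sum_{k=0}^{n-1}\big((2x+1)d_k(x)^2+(2x-1)d_k(x-1)^2\big)=b_n(na_n-xb_n),\\
\label{III}(x+1)\sum_{k=0}^{n-1}(2k+1)d_k^2=n^2d_nd_{n-1}-\f x4b_n^2.
\end{gather}
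\end{lemma}
\Proof. Pascal's rule gives
\begin{equation}\label{b}b_k=\sum_{j\ge1}\bi kj\bi{x-1}{j-1}2^j,\end{equation}
and then $b_{k+1}-b_k=2d_k(x-1)$. This is the first of the relations
\begin{equation}\label{drel}b_{k+1}=a_k,\qquad k(d_k-d_{k-1})=xb_k.\end{equation}
The second follows from (\ref{op}), (\ref{b}) and $j\bi xj=x\bi{x-1}{j-1}$. In particular, $2d_k=a_k+b_k=b_{k+1}+b_k$.

Adding the second relation for $k$ and for $k+1$, we get $(k+1)d_{k+1}=(2x+1)d_k+kd_{k-1}$. The symmetry follows by induction.

The $k$-th summand in (\ref{I}) is $(-1)^k(b_{k+1}^2+b_k^2)/2$, so that sum telescopes.

As $a_{k+1}-b_k=2(d_{k+1}-d_k)$, we have $(k+1)(a_{k+1}-b_k)=2xb_{k+1}$. Together with $a_k=b_{k+1}$, this gives
$$a_k\big((k+1)b_k+xa_k\big)=b_{k+1}\big((k+1)a_{k+1}-xb_{k+1}\big).$$
Hence (\ref{key}) telescopes to (\ref{II}).

Finally, by (\ref{drel}), the right-hand side of (\ref{III}) changes from $n=k$ to $n=k+1$ by
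\begin{align*}&(2k+1)d_k^2+xd_k\big((k+1)b_{k+1}+kb_k\big)-\f x2d_k(b_{k+1}-b_k)\\
&\qquad=(2k+1)d_k\left(d_k+\f x2(b_{k+1}+b_k)\right)=(x+1)(2k+1)d_k^2.\end{align*}
Summing over $k$ yields (\ref{III}). \qed

\medskip
\noindent{\it Proof of Theorem \ref{Th1.1}}. For $x\in\Z_p$, (\ref{b}) shows that
\begin{equation}\label{bp}b_p\eq2\bi{x-1}{p-1}\eq\begin{cases}2\pmod p&\text{if}\ p\mid x,\\0\pmod p&\text{if}\ p\nmid x.\end{cases}\end{equation}
So the right-hand sides of (\ref{I}) and (\ref{II}) with $n=p$ vanish modulo $p^2$ whenever $x$ is a unit.

Lemma \ref{Lem2.1}(i) for $f(x)=\sum_{k=0}^{p-1}(-1)^kd_k(x)^2$, where $f(0)=1$, now gives (\ref{d1}).

Lemma \ref{Lem2.1}(ii) for $m=2$ and $f(x)=(2x+1)\sum_{k=0}^{p-1}d_k(x)^2$, where $f(0)=p$, gives (\ref{d2}) when $r\ne(p-1)/2$. If $r=(p-1)/2$, then $d_k(x)\eq d_k(-1/2)=0\pmod p$ for odd $k<p$ by (\ref{sym}). In this case (\ref{d2}) is the same as (\ref{d1}).

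For $r\ne p-1$, take $n=p$ in (\ref{III}), divide by the unit $x+1$, and apply (\ref{bp}). Modulo $p^2$, the result is $-x/(x+1)\eq-x$ if $r=0$, and $0$ otherwise. The case $r=p-1$ of (\ref{d3}) follows from the case $r=0$ on replacing $x$ by $-1-x$. \qed

\section{Proof of Theorem \ref{Th1.2}}

From now on, $a_k=s_k(x)+s_k(x-1)$ and $b_k=s_k(x)-s_k(x-1)$.

\begin{lemma}\label{Lem3.1} For $k,n\in\N$ we have
\begin{equation}\label{srel}k(a_k-a_{k-1})=xb_k,\qquad k(b_k-b_{k-1})=xa_{k-1},\end{equation}
and
\begin{equation}\label{IV}\sum_{k=0}^{n-1}\big((2x+1)s_k(x)^2+(2x-1)s_k(x-1)^2\big)=na_{n-1}b_n.\end{equation}
Moreover, with $\sigma_n=\sum_{k=0}^{n-1}s_k$,
\begin{equation}\label{V}\sum_{k=0}^{n-1}(2k+1)s_k^2=n^2\big(s_ns_{n-1}-(s_n-s_{n-1})\sigma_n\big).\end{equation}
\end{lemma}
\Proof. Regard $x$ as an indeterminate and put $e_j=(j!)^{-2}\prod_{0\le i<j}(x^2-i^2)$. Then
$$\bi xj\bi{x+j}j=\f{x+j}xe_j\quad\text{and}\quad\bi{x-1}j\bi{x-1+j}j=\f{x-j}xe_j,$$
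so
\begin{equation}\label{ab}a_k=2\sum_{j\ge0}\bi kje_j\quad\text{and}\quad xb_k=2\sum_{j\ge0}\bi kjje_j.\end{equation}
The first relation in (\ref{srel}) is now immediate from (\ref{op}). For the second, let $k\ge1$ and use (\ref{op}), Pascal's rule and $(j+1)^2e_{j+1}=(x^2-j^2)e_j$:
\begin{align*}xk(b_k-b_{k-1})&=2\sum_{j\ge0}\bi kjj^2e_j\\
&=2\sum_{j\ge0}\bi{k-1}j\big(j^2e_j+(j+1)^2e_{j+1}\big)=x^2a_{k-1}.\end{align*}

We may rewrite (\ref{srel}) as
\begin{equation}\label{srel2}ka_k-xb_k=ka_{k-1},\qquad(k+1)b_k+xa_k=(k+1)b_{k+1}.\end{equation}
Thus the right-hand side of (\ref{key}) is $(k+1)a_kb_{k+1}-ka_{k-1}b_k$, and (\ref{IV}) follows.

By (\ref{srel2}) we also have $(k+1)(a_k+b_{k+1})-k(a_{k-1}+b_k)=2(x+1)s_k$. Summing this over $k$, and adding the two relations (\ref{srel}), we find that
\begin{equation}\label{sig}n^2(s_n-s_{n-1})=\f x2\,n(a_{n-1}+b_n)=x(x+1)\sigma_n.\end{equation}
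Since $s_k=\sigma_{k+1}-\sigma_k$, it follows that
$$(k+1)^2s_{k+1}s_k-k^2s_ks_{k-1}=(2k+1)s_k^2+x(x+1)(\sigma_{k+1}^2-\sigma_k^2).$$
So the sum in (\ref{V}) is $n^2s_ns_{n-1}-x(x+1)\sigma_n^2$, and (\ref{sig}) puts it in the stated form. \qed

\begin{remark} The relations (\ref{drel}) and (\ref{srel}) are contiguous relations of a classical kind, and we claim no novelty for them. The two weighted sums were already known in closed form: (\ref{III}) is a variant of \cite[Theorem 2.4(iv)]{S17}, and (\ref{V}) is \cite[Corollary 2.1]{LS} with its denominator removed by (\ref{sig}), which is \cite[Theorem 3.4(i)]{S26}. What we add is the use of (\ref{I}), (\ref{II}) and (\ref{IV}) with Lemma \ref{Lem2.1}.
\end{remark}

\medskip
\noindent{\it Proof of Theorem \ref{Th1.2}}. Taking $n=p$ in (\ref{V}) gives (\ref{s2}). Let
$$f(x)=(2x+1)\sum_{k=0}^{p-1}s_k(x)^2,$$
so that $f(-1-x)=-f(x)$ and $f(0)=p$. If $x$ is a unit of $\Z_p$, then (\ref{srel}) with $k=p$ gives
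\begin{equation}\label{van}a_{p-1}\eq b_p\eq0\pmod p,\end{equation}
and hence $f(x)+f(x-1)=pa_{p-1}b_p\eq0\pmod{p^3}$. By Lemma \ref{Lem2.1}(ii),
$$f(r+pt)\eq(-1)^rp(2t+1)\pmod{p^3}.$$
This is (\ref{s1}) for $r\ne(p-1)/2$.

Only the point $h=(p-1)/2$ remains. As $2h+1=p$, we need $f(h)$ modulo $p^4$. Let $x=m+pt$ with $0<m<p$. By (\ref{van}), each step along $pt,1+pt,\ldots,m+pt$ preserves $s_p$ and negates $s_{p-1}$ modulo $p$. So at $x$ we have $a_p\eq2s_p(pt)$ and $b_{p-1}\eq2(-1)^ms_{p-1}(pt)$ modulo $p$. By (\ref{IV}), (\ref{srel}) and (\ref{van}),
\begin{align*}f(x)+f(x-1)&=\f{p^3}{x^2}(a_p-a_{p-1})(b_p-b_{p-1})\\
&\eq-(-1)^m\f{4p^3}{m^2}s_p(pt)s_{p-1}(pt)\pmod{p^4}.\end{align*}
Multiplying by $(-1)^m$ and summing over $m=1,\ldots,r$, we obtain
\begin{equation}\label{p4}(-1)^rf(r+pt)\eq f(pt)-4p^3s_p(pt)s_{p-1}(pt)H_r^{(2)}\pmod{p^4}.\end{equation}
Inversion permutes the nonzero squares modulo $p$, and $p>3$, so
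$$H_h^{(2)}\eq\sum_{m=1}^hm^2=\f{p(p^2-1)}{24}\eq0\pmod p.$$
Thus (\ref{p4}) with $r=h$ and $t=0$ says that $f(h)\eq(-1)^hp\pmod{p^4}$. Division by $p$ gives the last case of (\ref{s1}). \qed

\section{Proofs of Theorem \ref{Th1.3} and Corollary \ref{Cor1.1}}

We keep the notation $f$, $h$, $a_k$, $b_k$ and $e_j$ of Section 3.

\begin{lemma}\label{Lem4.1} For a prime $p>3$, the coefficient of $x^3$ in $f(x)$ is divisible by $p$.
\end{lemma}
\Proof. The congruences in this proof are between polynomials in $\Z_p[x]$. By (\ref{ab}), $pb_p$ is such a polynomial, and only its term $j=p$ survives modulo $p$:
$$pb_p\eq\f{2p^2e_p}x=\f{2x}{(p-1)!^2}\prod_{i=1}^{p-1}(x^2-i^2)\eq2x(x^{p-1}-1)^2\pmod p.$$
Also $xa_{p-1}=pb_p-pb_{p-1}\eq pb_p\pmod p$. Therefore
$$f(x)-f(-x)=f(x)+f(x-1)=pa_{p-1}b_p\eq4x(x^{p-1}-1)^4\pmod p,$$
and the last polynomial has no term in $x^3$. \qed

\medskip
\noindent{\it Proof of Theorem \ref{Th1.3}}. Put $g(t)=f(pt)$. As $H_{p-1}^{(2)}\eq2H_h^{(2)}\eq0\pmod p$, (\ref{p4}) with $r=p-1$ gives $g(t)\eq-g(-1-t)\pmod{p^4}$. By Lemma \ref{Lem4.1}, $g$ has degree at most two modulo $p^4$. So the argument of Lemma \ref{Lem2.1}(ii) yields $g(t)\eq p(2t+1)\pmod{p^4}$.

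Next, $p$ divides $\bi{pt}j$ for $0<j<p$, while
$$\bi{pt}p\bi{pt+p}p=t(t+1)\prod_{i=1}^{p-1}\f{p^2t^2-i^2}{i^2}\eq t(t+1)\pmod p.$$
Hence $s_{p-1}(pt)\eq1$ and $s_p(pt)\eq t^2+t+1$ modulo $p$, and (\ref{p4}) becomes (\ref{s3}).

When $r=h$ we have $2x+1=p(2t+1)$. So (\ref{s3}) shows that
$$\sum_{k=0}^{p-1}s_k(h+pt)^2-(-1)^h\eq0\pmod{p^3}$$
for $t=-1,0,1$. Modulo $p^3$, the left-hand side is a polynomial in $t$ of degree at most two, and the differences of these three points are units. It therefore vanishes modulo $p^3$ for all $t\in\Z_p$. \qed

\medskip
\noindent{\it Proof of Corollary \ref{Cor1.1}}. Let $m\in\{3,4,6\}$ and $p\eq\varepsilon\pmod m$ with $\varepsilon=\pm1$. Take $r=\lfloor p/m\rfloor$ and $t=-1/m$. Then $x=r+pt$ is $-1/m$ or $-1+1/m$, and $2x+1=\varepsilon(m-2)/m$. By (\ref{sym}) and (\ref{s3}),
$$\sum_{k=0}^{p-1}s_k\left(-\f1m\right)^2\eq\varepsilon(-1)^r\left(p-\f{4(m^2-m+1)}{m(m-2)}p^3H_r^{(2)}\right)\pmod{p^4}.$$
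For $m=3,4,6$, the sign $\varepsilon(-1)^r$ equals $1$, $(\f2p)$, $(\f3p)$, respectively. It remains to insert the classical congruences (cf. E. Lehmer \cite{Le})
$$H_{\lfloor p/3\rfloor}^{(2)}\eq\f12\leg p3B_{p-2}\left(\f13\right),\qquad
H_{\lfloor p/6\rfloor}^{(2)}\eq\f52\leg p3B_{p-2}\left(\f13\right)$$
and $H_{\lfloor p/4\rfloor}^{(2)}\eq4(\f{-1}p)E_{p-3}$, all modulo $p$. \qed

\end{document}
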